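# The Floyd map theorem by a single induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gerasimov proved that the Floyd completion of a relatively hyperbolic group, for a suitable exponential scaling function, maps continuously onto its Bowditch completion. We give a short proof of this theorem and of its general form for uniform structures on graphs. The proof is an induction on the number of edges of a path. Cutting the path in the middle halves its Floyd length, and the translations needed to apply the induction hypothesis at most double it.

## 1. Statements and background

Let a group $G$ act by automorphisms on a connected graph $\Gamma$ with vertex set $M$. Fix $o\in M$ and write $|x|=d(o,x)$. For $0<\lambda<1$, give the edge $xy$ the *Floyd length* $\lambda^{\min(|x|,|y|)}$. Write $\ell(\gamma)$ for the Floyd length of an edge path, $\delta_\lambda$ for the resulting path metric on $M$, and $\overline\Gamma_\lambda$ for the completion of $(M,\delta_\lambda)$. Since $|gx|\ge |x|-|go|$, we have
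$$\ell(g\gamma)\le\lambda^{-|go|}\,\ell(\gamma)\qquad(g\in G).\tag{1}$$

We regard edges as pairs of vertices. For an entourage $V$ of a uniformity, $V^n$ denotes its $n$-fold composition. Completions of uniform spaces are Hausdorff completions.

**Theorem A.** *Let $\mathcal U$ be a uniformity on $M$ that is generated, as a filter, by the $G$-translates of one symmetric entourage $E$. Suppose that $E$ contains all but finitely many edges. Then, for all $\lambda<1$ close enough to $1$, the identity $(M,\delta_\lambda)\to(M,\mathcal U)$ is uniformly continuous. Its extension to the completions is uniformly continuous, equivariant and surjective.*

The group may be uncountable, and the graph need not be locally finite. Theorem A contains Gerasimov's Map theorem [Ge12, Proposition 3.4.6]. There $\Gamma$ has finitely many edge orbits and $E$ is a "perspective divider". In particular $\{g:ge\notin E\}$ is finite for every edge $e$, so only finitely many edges lie outside $E$.

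**Theorem B.** *Let $G$ be hyperbolic relative to a collection $\mathcal P$ of subgroups, and let $\Gamma$ be its Cayley graph for a finite generating set $S$. For all $\lambda<1$ close enough to $1$, the identity of $G$ extends to a continuous equivariant map from $\overline\Gamma_\lambda$ onto the Bowditch completion of $(G,\mathcal P)$. It maps the Floyd boundary onto the Bowditch boundary.*

### Previous work

Floyd [Fl80] constructed the map for geometrically finite Kleinian groups, with polynomial scaling. Theorems A and B are due to Gerasimov [Ge12]. Gerasimov and Potyagailo [GP13] noted that larger scaling functions also work, and described the fibres of the map. Later papers, such as [PY19] and [Ba26], quote Gerasimov's theorem. I know of no other proof of it.

For Theorem A, Gerasimov builds an infinite sequence of entourages, turns it into a metric by Frink's lemma [Fr37], and compares that metric with $\delta_\lambda$ on successive annuli. He then connects Theorem A to relative hyperbolicity in two ways.

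- For fine hyperbolic graphs, he constructs a uniformity and identifies its completion with Bowditch's. This uses a generalized Karlsson lemma, the convergence property of visibility actions, and the main theorem of [Ge09]. See [Ge12, §§3.5, 4, 5, 9.1].
- For convergence actions, he uses his attractor sum theorem, an analysis of conical points, and a finiteness theorem from [Ge09]. See [Ge12, §§6–8].

He reports that several attempts to find a short self-contained proof from just one of these two definitions failed [Ge12, §1.2].

Some of the auxiliary constructions have since been revisited. Toromanoff [To16] and Blayac, Canary, Zhu and Zimmer [BCZZ24] give shorter treatments of the attractor sum. Dasgupta and Hruska [DH22] prove that the constructions of Bowditch and Gerasimov agree.

### What is new

The contribution is the proof.

1. One induction, at one fixed scale, replaces the sequence of entourages, the auxiliary metric and the comparison of metrics (§2.1).
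2. Theorem B follows by checking two elementary properties directly on the Bowditch completion (§3). No Karlsson lemma, theory of conical points, or equivalence of definitions is used.
3. Surjectivity gets a direct proof for graphs that are not locally finite (§2.2). Here $\overline\Gamma_\lambda$ is not compact, so density of the image is not enough.

The hypotheses of Theorem A are Gerasimov's idea. Cutting a chain at its middle link is classical, and is a step in the usual proof of Frink's lemma. The simplification comes from using the group to return the two halves to the original scale.

**Sections 2 and 3 are the complete proof**, with Gromov's definition of relative hyperbolicity. Section 4 is optional. It checks the same two properties from each of the two main definitions in [Ge12], to show that no work is hidden in the choice of definition. No result of [Ge12] or [Ge09] is used in the proofs.

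## 2. Proof of Theorem A

Every entourage contains a finite intersection of translates of $E$. Hence every entourage contains all but finitely many edges.

### 2.1. Uniform continuity

Choose a finite set $F\subset G$ such that
$$V=\bigcap_{f\in F}f^{-1}E\qquad\text{satisfies}\qquad V^3\subset E .$$
Let $\lambda<1$ be any number with $\lambda^{|fo|}\ge\frac12$ for all $f\in F$. Choose $\varepsilon>0$ smaller than the Floyd length of each of the finitely many edges outside $V$.

**Claim.** *If $\ell(\gamma)<\varepsilon$, then the pair of endpoints of $\gamma$ lies in $E$.*

*Proof.* We use induction on the number of edges of $\gamma$. The case of no edges is trivial. Otherwise write $\gamma=\alpha e\beta$, where $e$ is an edge and $\ell(\alpha),\ell(\beta)\le\frac12\ell(\gamma)$.

For each $f\in F$, the path $f\alpha$ has fewer edges than $\gamma$, and by (1)
$$\ell(f\alpha)\le2\ell(\alpha)<\varepsilon .$$
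So the endpoint pair of $f\alpha$ lies in $E$ for every $f\in F$. This says that the endpoint pair of $\alpha$ lies in $V$. The same holds for $\beta$. Also $e\in V$, because $\ell(e)<\varepsilon$. Hence the endpoint pair of $\gamma$ lies in $V^3\subset E$. ∎

By the Claim and (1), $\delta_\lambda(x,y)<\lambda^{|go|}\varepsilon$ implies $(x,y)\in g^{-1}E$. These translates generate $\mathcal U$, so the identity is uniformly continuous. It therefore extends to a uniformly continuous map $\phi$ between the completions. The group acts by uniform isomorphisms on both sides, and $\phi$ is equivariant by density.

### 2.2. Surjectivity

Fix a spanning tree of $\Gamma$ in which all paths from $o$ are geodesics. Let $o=x_0,x_1,\dots$ be the tree path to a vertex $x$, with $x_n=x$ for $n\ge|x|$. Then
$$\delta_\lambda(x_n,x)\le\frac{\lambda^n}{1-\lambda}.\tag{2}$$
If $\Gamma$ is locally finite, (2) shows that $\overline\Gamma_\lambda$ is compact. Since $\phi$ has dense image, it is onto. This case suffices for Theorem B.

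In general, let $\xi$ be a point of the completion of $(M,\mathcal U)$. Take an ultrafilter $\omega$ on $M$ whose image converges to $\xi$. "Almost all $x$" will mean all $x$ in some member of $\omega$.

Suppose first that, for each $n$, the vertex $x_n$ is the same for almost all $x$. Then $\omega$ is $\delta_\lambda$-Cauchy by (2), and $\phi$ sends its limit to $\xi$.

Otherwise there is an $m$ such that $x_m$ equals a fixed vertex $v$ for almost all $x$, while $x_{m+1}$ does not have this property. For $j>m$, the vertex $x_j$ determines $x_{m+1}$. So $x_j$ avoids any given finite set for almost all $x$. The pair $(x_{j-1},x_j)$ is diagonal or an edge, and therefore lies in any given entourage for almost all $x$.

Given $U\in\mathcal U$, use (2) and §2.1 to choose $n>m$ with $(x_n,x)\in U$ for all $x$. Choose $W\in\mathcal U$ with $W^{n-m}\subset U$. For almost all $x$ we have $(v,x_n)\in W^{n-m}$, and hence $(v,x)\in U^2$. Thus $\omega$ converges to $v$ in $(M,\mathcal U)$, and $\xi=\phi(v)$. This proves Theorem A. ∎

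## 3. Proof of Theorem B

### 3.1. Theorem A for compact spaces

**Corollary.** *Let $G$ act by homeomorphisms on a compact Hausdorff space $Z$ that contains the $G$-set $M$. Assume:*

- **(X)** *some closed set $C\subset Z^2$, disjoint from the diagonal, meets every orbit of pairs of distinct points;*
- **(S)** *every neighbourhood of the diagonal contains all but finitely many edges of $\Gamma$.*

*Then, for all $\lambda<1$ close enough to $1$, the inclusion $M\subset Z$ extends to a continuous equivariant map from $\overline\Gamma_\lambda$ onto the closure of $M$.*

*Proof.* The entourages of $Z$ are the neighbourhoods of the diagonal. Choose a closed symmetric entourage $E$ disjoint from $C$. By (X), the intersection of all translates of $E$ is the diagonal. By compactness, every open neighbourhood of the diagonal contains a finite intersection of these translates. So Theorem A applies to the uniformity induced on $M$, whose completion is the closure of $M$. ∎

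### 3.2. The Bowditch completion

We use Gromov's definition, as formulated in [Bo12] and [Hr10, Definition RH-3]. The group $G$ acts properly discontinuously by isometries on a proper geodesic hyperbolic space $X$, and $\mathcal P$ represents the conjugacy classes of maximal parabolic subgroups. There is an invariant family of disjoint open horoballs, centred at the parabolic points, whose complement has compact quotient.

The Bowditch boundary is $T=\partial X$. We use the standard facts about the compactification $Y=X\cup T$ [BH99, III.H.3], and the fact that a horoball accumulates in $T$ only at its centre.

Fix $p\in X$. The Bowditch completion is $Z=G\sqcup T$, where points of $G$ are isolated and $g_i\to\xi\in T$ means $g_ip\to\xi$. Formally,
$$Z=\{(g,gp):g\in G\}\cup(\{\infty\}\times T)\ \subset\ (G\cup\{\infty\})\times Y,\tag{3}$$
where $G\cup\{\infty\}$ is the one-point compactification. This subset is closed because the action is proper. So $Z$ is a compact Hausdorff $G$-space.

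The group is dense in $Z$. Indeed, a geodesic ray either lies outside the horoballs at arbitrarily late times, and is then uniformly close to $Gp$ at those times, or it ends at a parabolic point. In both cases its endpoint is a limit of orbit points.

We need two properties.

**(a)** *Some compact set $C_0$ of pairs of distinct points of $T$ meets every orbit of such pairs.*

Choose $R$ so that the translates of $B(p,R)$ cover the complement of the horoballs. Two distinct points of $T$ are joined by a geodesic line. This line does not lie in one horoball, so by connectedness it does not lie in their union. Hence some translate of it meets $B(p,R)$. The endpoints of that translate have uniformly bounded Gromov product at $p$. Their visual distance is therefore at least a fixed $c>0$. Let $C_0$ be the set of pairs at visual distance at least $c$.

**(b)** *If a net $g_i$ in $G$ converges to $\xi\in T$, then $g_is\to\xi$ for every $s\in G$.*

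This holds because $d_X(g_ip,g_isp)=d_X(p,sp)$ is constant.

Now apply the Corollary. Since $1$ is isolated in $Z$, property (a) gives (X) with
$$C=C_0\ \cup\ \big(\{1\}\times(Z\setminus\{1\})\big)\ \cup\ \big((Z\setminus\{1\})\times\{1\}\big).$$
If (S) failed, then for some $s\in S^{\pm1}$ infinitely many pairs $(g,gs)$ would lie outside an open neighbourhood of the diagonal. These elements $g$ would accumulate at a point of $T$, contradicting (b).

The Corollary gives a continuous equivariant surjection $\overline\Gamma_\lambda\to Z$ extending the identity. A point of the Floyd boundary is a limit of distinct elements of $G$, so its image lies in $T$. This proves Theorem B. ∎

## 4. The other two definitions

Each subsection below proves Theorem B directly from another definition of relative hyperbolicity.

### 4.1. Convergence actions

This is definition $\mathsf{RH}_{32}$ of [Ge12]. The group acts by homeomorphisms on a compact Hausdorff space $T$ with at least three points. The action is proper on the space $\Theta$ of distinct triples and cocompact on distinct pairs.

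We use the compactification of $\Theta$ from [Bo99]; compare [BCZZ24]. For each $\xi\in T$, collapse to one point all triples in $T^3$ with at least two entries equal to $\xi$. This equivalence relation is closed, so the quotient $Y=\Theta\sqcup T$ is compact Hausdorff. Fix $p\in\Theta$ and define $Z$ by (3). The Bowditch completion is the closure of $G$ in $Z$.

Property (a) is now a hypothesis, so only (b) needs proof. Suppose it fails. After passing to a subnet, $g_i\to\xi$ and $g_is\to\eta$ with $\xi\ne\eta$ in $T$. Choose $\zeta\in T\setminus\{\xi,\eta\}$. After passing to a further subnet, we may assume that

- two fixed entries of $g_ip$ tend to $\xi$;
- two fixed entries of $g_isp$ tend to $\eta$;
- $g_i^{-1}\zeta$ tends to some $t\in T$.

So we can choose entries $a$ of $p$ and $b$ of $sp$, both different from $t$, with $g_ia\to\xi$ and $g_ib\to\eta$. Then
$$(a,b,g_i^{-1}\zeta)\to(a,b,t)\in\Theta,\qquad g_i(a,b,g_i^{-1}\zeta)\to(\xi,\eta,\zeta)\in\Theta .$$
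This contradicts properness. Thus (b) holds, and the proof ends as in §3.2. ∎

The space $Z$ is the target used in [Ge12]. That target is $G\sqcup T$ with a compact Hausdorff topology that extends those of $G$ and $T$ and makes the action proper on triples. In any such topology, the argument above, with $a=1\in G$ and $b$ an entry of $p$, shows that $g_i\to\xi$ forces $g_ip\to\xi$. So the identity map to $Z$ is continuous, and hence is a homeomorphism.

### 4.2. Fine hyperbolic graphs

This is definition $\mathsf{RH}_{\mathsf{fh}}$ of [Ge12]. The group acts on a connected hyperbolic graph $K$ with finitely many edge orbits and finite edge stabilizers. The graph is *fine*: each edge lies in only finitely many circuits of each length.

Let $Z=K^0\cup\partial K$ be Bowditch's compactification. We recall its basic properties [Bo12, §8]; for compactness in full generality see [DH22, Proposition 3.3].

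- The space $Z$ is compact Hausdorff, and $K^0$ is dense. The non-isolated points form the Bowditch boundary.
- Any two points of $Z$ are joined by a geodesic, which we take to be trivial if they coincide.
- For a finite set $A$ of vertices, the points joined to $z$ by a geodesic missing $A\setminus\{z\}$ form a neighbourhood of $z$.

Consequently, for a finite set $D$ of edges, the set $N(z,D)$ of points joined to $z$ by a geodesic with no edge in $D$ is a neighbourhood of $z$.

By hyperbolicity there is an integer $k\ge1$ such that all geodesic triangles with corners in $Z$ are $k$-slim. That is, each vertex on one side is within $k$ of a vertex on the other two.

The next lemma extends [Ge12, Proposition 5.3.1] to ideal corners. Its proof is a shortened form of the argument given there.

**Lemma.** *For each edge $e$ there is a finite set $D(e)$ of edges with the following property. If $e$ lies on the side $[x,y]$ of a geodesic triangle, then $P=[x,z]\cup[z,y]$ contains an edge of $D(e)$.*

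*Proof.* Let $D(e)$ consist of $e$ and the edges of all circuits through $e$ of length at most $20k+6$. We may assume that $e$ is not in $P$.

From each end of $e$, walk away from $e$ along $[x,y]$ for $k$ steps, or until the side ends. Then take a shortest path to $P$. Call the resulting paths $\alpha,\beta$ and their final vertices $p,q$. Suppose their first legs have lengths $r,s$ and end at $a,b$. By slimness, $\alpha$ and $\beta$ lie in the closed balls $B(a,r)$ and $B(b,s)$. Since $d(a,b)=r+s+1$, they are disjoint. The path $\tau=\alpha^{-1}e\beta$ from $p$ to $q$ has length at most $4k+1$.

Now follow $[p,z]\subset P$ for $5k+2$ steps, or until $z$. Take a shortest path $\sigma$ to $[q,z]\subset P$, and follow $[q,z]$ back to $q$. If $z$ was reached, $\sigma$ has no edges. Otherwise slimness of the triangle $pqz$ shows that $\sigma$ has length at most $k$. It then misses $B(p,4k+1)$, and so misses $\tau$.

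Together with $\tau$, this gives a closed walk that crosses $e$ exactly once. Its last leg is geodesic, so its length is at most $2\big((4k+1)+(5k+2)+k\big)=20k+6$. The walk contains a circuit through $e$. The ends of $e$ are not connected within $\alpha\cup\beta\cup\sigma$, so this circuit uses an edge of $P$. ∎

*Proof of (X).* Let $C_e$ be the closure of the set of pairs joined by a geodesic through $e$. By the Lemma, no such pair lies in $N(z,D(e))^2$, for any $z$. So $C_e$ misses the diagonal. Take $C$ to be the union of the sets $C_e$ over representatives of the edge orbits.

*Proof of (S) for $K$.* If (S) fails, infinitely many edges accumulate at a pair $(\xi,\eta)$ with $\xi\neq\eta$. Choose an edge $e$ of $[\xi,\eta]$ and put $D=\bigcup_{e'\in D(e)}D(e')$. There is an edge $xy\notin D$ with $x\in N(\xi,D)$ and $y\in N(\eta,D)$. Choose $[\xi,x]$ and $[y,\eta]$ with no edges in $D$. By the Lemma, $[x,\eta]$ contains some $e'\in D(e)$. By the Lemma again, $xy\cup[y,\eta]$ contains an edge of $D(e')\subset D$. This is a contradiction.

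Any two vertices $u,v$ are joined by a finite path, and edge stabilizers are finite. So (S) for $K$ implies:
$$\text{each entourage contains }(gu,gv)\text{ for all but finitely many }g\in G.\tag{4}$$
The Corollary therefore applies to every connected $G$-graph $\Gamma$ that has finitely many edge orbits and whose vertex set is an invariant subset of $K^0$. This includes $K$ itself, with no restriction on the cardinality of $G$.

For Theorem B, take $K$ to contain $G$ as a free orbit of vertices, as the coned-off Cayley graph does. One can always arrange this by fixing $v\in K^0$ and joining a new vertex $g$ to $gv$ for each $g\in G$. These vertices have finite degree and so are isolated in $Z$. There are finitely many vertex orbits and $K^0$ is dense, so by (4) every non-isolated point is a limit of elements of $G$. Thus the closure of $G$ is the union of $G$ and the Bowditch boundary. The Corollary, applied to the Cayley graph, gives Theorem B. ∎
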